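\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Irr}{\operatorname{Irr}}
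\newcommand{\Uch}{\operatorname{Uch}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\Aut}{\operatorname{Aut}_{\mathbb{F}}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\Zen}{\mathrm{Z}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ku}{\mathrm{k}_{\mathrm{u}}}
\newcommand{\kcu}{\mathrm{k}_{\mathrm{c,u}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{\bf A short proof of the local-global principle\\ for unipotent characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossi proved analogues of Dade's Conjecture and of the Character Triple
Conjecture for the unipotent characters of simple, simply connected groups of
type $\mathbf A$, $\mathbf B$ and $\mathbf C$. We give a short proof of these
results from the classical theory of unipotent characters. The extendibility
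theorems for normalisers of Levi subgroups on which the original argument rests
are replaced by a remark on power maps of tori, and the block theory is reduced
to a single congruence. Our proof applies to every odd non-defining prime,
including those that divide the order of the centre.
\end{abstract}

\tableofcontents

\section{Introduction}

The local-global conjectures predict that much of the character theory of a
finite group at a prime $\ell$ can be read off from its $\ell$-local subgroups.
Dade's Conjecture \cite{Dad92} expresses the number of characters of given defect
in a block as an alternating sum over chains of $\ell$-subgroups. Sp\"ath's
Character Triple Conjecture \cite{Spa17} asks that the cancellation in this sum
be realised by a bijection which preserves Clifford theory and blocks. For finite
reductive groups, Rossi \cite{Ros22a} proposed versions of both statements in
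which chains of $e$-split Levi subgroups take the place of $\ell$-chains. In
\cite{Ros24} he established their unipotent analogues in types $\mathbf A$,
$\mathbf B$ and $\mathbf C$. The purpose of this paper is to give a simpler proof
of those results.

Throughout, $\bG$ is a simple, simply connected algebraic group of type
$\mathbf A$, $\mathbf B$ or $\mathbf C$ in characteristic $p$, and $F$ is a
Frobenius endomorphism defining an $\mathbb F_q$-structure. We fix an odd prime
$\ell\neq p$ and let $e$ be the order of $q$ modulo $\ell$. Algebraic groups are
written in bold and their groups of $F$-fixed points in plain letters, so that
$G=\bG^F$. Subscripts indicate stabilisers. We put $X:=G\rtimes\Aut(G)$, where
$\Aut(G)$ consists of the automorphisms induced by bijective endomorphisms of
$\bG$ commuting with $F$.

An \emph{$e$-chain} is a chain $\sigma=\{\bG=\bL_0>\dots>\bL_n\}$ of $e$-split
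Levi subgroups. Its length is $|\sigma|:=n$ and its last term is
$\bL(\sigma):=\bL_n$. Given an $\ell$-block $B$ of $G$ and $d\geq0$, let
$\cL^d_{\rm u}(B)_\pm$ be the set of quadruples $(\sigma,\bM,\mu,\vartheta)$ such
that $(-1)^{|\sigma|}=\pm1$, the pair $(\bM,\mu)$ is a unipotent $e$-cuspidal
pair of $\bL(\sigma)$ with $\bM\neq\bG$, and $\vartheta$ belongs to the subset
$\Uch^d(B_\sigma,(\bM,\mu))$ of $\Irr(G_\sigma)$ recalled in
Definition~\ref{def:sets}. The symbol $\sim_G$ stands for Sp\"ath's $G$-block
isomorphism of character triples (Definition~\ref{def:iso}).

\begin{theoA}\label{thm:A}
Let $B$ be an $\ell$-block of $G$ and $d\geq 0$. There is an
$\Aut(G)_B$-equivariant bijection
\[\Lambda:\cL^d_{\rm u}(B)_+/G\to\cL^d_{\rm u}(B)_-/G\]
such that
\[(X_{\sigma,\vartheta},G_\sigma,\vartheta)\sim_G(X_{\rho,\chi},G_\rho,\chi)\]
whenever $(\sigma,\vartheta)$ occurs in a quadruple of an orbit $\omega$ and
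$(\rho,\chi)$ occurs in a quadruple of $\Lambda(\omega)$.
\end{theoA}

This is \cite[Theorem A]{Ros24}, where it is assumed in addition that $\ell$ does
not divide $|\Zen(G)|$. To state its numerical consequence, let
$\ku^d(B_\sigma)$ be the sum of the cardinalities of the sets
$\Uch^d(B_\sigma,(\bM,\mu))$, taken over the $G_\sigma$-classes of pairs
$(\bM,\mu)$ as above. Let $\ku^d(B)$ count the unipotent characters of defect $d$
in $B$, and let $\kcu^d(B)$ count the $e$-cuspidal ones among them.

\begin{theoA}\label{thm:B}
With $\sigma$ running through the $G$-classes of $e$-chains of positive length,
\[\ku^d(B)-\kcu^d(B)=\sum_\sigma(-1)^{|\sigma|+1}\ku^d(B_\sigma).\]
\end{theoA}

The third main result of \cite{Ros24} refines the Brou\'e--Malle--Michel
parametrisation of an $e$-Harish-Chandra series. Here it is a special case of the
construction used for Theorem~\ref{thm:A}.

\begin{theoA}\label{thm:C}
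Let $(\bM,\mu)$ be a unipotent $e$-cuspidal pair of $\bG$. There is a defect
preserving $\Aut(G)_{\bM,\mu}$-equivariant bijection
$\Omega:\cE(G,(\bM,\mu))\to\Irr(\Nor_G(\bM)\mid\mu)$ such that, for all $\chi$,
\[(X_\chi,G,\chi)\sim_G\bigl(\Nor_{X_\chi}(\bM),\Nor_G(\bM),\Omega(\chi)\bigr).\]
\end{theoA}

The proof in \cite{Ros24} is the only earlier one known to us. It starts from
extendibility theorems for normalisers of $e$-split Levi subgroups, proved one
type at a time by Brough--Sp\"ath \cite{BS20}, Brough \cite{Bro22} and
Brough--Ruhstorfer, and from an equivariance theorem of Cabanes--Sp\"ath
\cite{CS13}. Arguments from \cite{Ros22b} and \cite{KS15} then give
Theorem~\ref{thm:C}. The lifting theorems of \cite{Ros22a} and \cite{Spa17} carry
it successively to derived subgroups of Levi subgroups, to Levi subgroups and to
chain stabilisers.

We use none of these theorems. They are replaced by two observations.
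\begin{enumerate}
\item Up to an inner automorphism, a non-exceptional automorphism acts on any
given $F$-stable maximal torus as a power map. It is therefore central modulo a
Levi subgroup containing that torus. This gives equivariance and local
extendibility at once, without any description of the normalisers or of the
relative Weyl groups (apart from a small check for $\mathrm{Sp}_4(2^f)$).
\item The central characters of a global and a local extension are homomorphisms
of an algebra graded by the abelian group of field and graph automorphisms. They
agree in degree one, and so they differ by a linear character, which can be
removed.
\end{enumerate}
With the resulting extensions, the required isomorphisms can be written down
directly for the chain stabilisers.

Several ingredients are not new. The pairing of chains in
Section~\ref{sec:proofs} is Rossi's, and is in the tradition of Kn\"orr--Robinson
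\cite{KR89}. The extendibility of unipotent characters is due to Lusztig and
Malle \cite{Mal08}. For subgroups such as Levi subgroups it was obtained by
Klupsch \cite{Klu20} in the split case and by Sp\"ath \cite[\S2.A]{Spa23} in
general; we include the short proof for our types. That field automorphisms act
trivially on Weyl groups is familiar, for instance from \cite{CS13}.
Lemma~\ref{lem:graded} is an elementary form of an idea from Dade's theory of
block extensions \cite{Dad73}, compare \cite{KS15}. The constructions with
projective representations in Section~\ref{sec:chains} follow Navarro--Sp\"ath
\cite{NS14}. The closest recent work is that of Ruhstorfer--Schaeffer Fry
\cite[Theorem E]{RS26}. It gives block preserving, Galois equivariant bijections
for the height zero characters above a unipotent series in classical types.

\subsection{Structure of the paper}

Section~\ref{sec:background} fixes notation and states the results that we quote.
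In Section~\ref{sec:extensions} we construct compatible extensions of global and
local characters (Proposition~\ref{prop:key}). Section~\ref{sec:chains} turns them
into isomorphisms of character triples for chain stabilisers, and
Section~\ref{sec:proofs} deduces the three theorems.

\section{Notation and quoted results}\label{sec:background}

\subsection{Characters, blocks and character triples}

We follow \cite{Isa76} and \cite{Nav98}. The defect $d(\theta)$ of
$\theta\in\Irr(H)$ is defined by $\ell^{d(\theta)}=|H|_\ell/\theta(1)_\ell$, and
$\bl(\theta)$ is the $\ell$-block of $\theta$. Let $\cO$ be the localisation of
the ring of algebraic integers at a maximal ideal containing $\ell$. We write
$\Bbbk$ for its residue field and $\equiv$ for congruence modulo its maximal
ideal. Every complex representation of a finite group can be realised over $\cO$.
A subset of a group is identified with the sum of its elements, and $z|_H$ is the
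part of a group algebra element $z$ that is supported on $H$.

Let $\theta$ be a character of $Y$ whose restriction to $N\leq Y$ is irreducible.
By Schur's lemma, each element $z$ of the fixed ring $(\mathbb ZY)^N$ acts in a
representation affording $\theta$ as a scalar $\omega_\theta(z)$, which is an
algebraic integer. Reduction gives an algebra homomorphism
$\lambda_\theta:(\Bbbk Y)^N\to\Bbbk$. For $H\leq Y$, $\theta\in\Irr(H)$ and
$\xi\in\Irr(Y)$, the equality $\bl(\theta)^Y=\bl(\xi)$ means that
$\lambda_\theta(z|_H)=\lambda_\xi(z)$ for all $z\in\Zen(\Bbbk Y)$. If
$\xi=\Ind_H^Y\theta$, then $\omega_\xi(z)=\omega_\theta(z|_H)$ for all
$z\in\Zen(\mathbb ZY)$.

\begin{defin}[{\cite[Definition 3.6 and Remark 3.7]{Spa17}}]\label{def:iso}
For $i=1,2$, let $A_i\leq X$ and let $\theta_i$ be an $A_i$-invariant irreducible
character of $H_i:=A_i\cap G$. Then
$(A_1,H_1,\theta_1)\sim_G(A_2,H_2,\theta_2)$ means the following.
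\begin{enumerate}
\item $GA_1=GA_2=:A$.
\item For $i=1,2$, some defect group $D_i$ of $\bl(\theta_i)$ satisfies
$\Cen_A(D_i)\leq A_i$.
\item There are projective representations $\cP_i$ of $A_i$ associated with
$\theta_i$, whose factor sets come from one factor set $\kappa$ of $A/G$, and
which take the same scalar value at each element of $\Cen_A(G)$.
\item Let $G\leq J\leq A$ and let $\cQ$ be an irreducible projective
representation of $J/G$ with factor set $\kappa^{-1}$. Then the irreducible
characters $\xi_i$ of $J\cap A_i$ afforded by $\cQ\otimes\cP_i$ satisfy
$\bl(\xi_1)^J=\bl(\xi_2)^J$.
\end{enumerate}
\end{defin}

These conditions are symmetric. They are preserved when both triples are
conjugated by an element of $X$, and when one of them is conjugated by an element
of $G$. We shall need two elementary lemmas, the first of which is standard.

\begin{lem}\label{lem:tensor}
Let $Z\unlhd Y$ be finite groups and let $Y/Z$ act on $\{1,\dots,r\}$. Let
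$\theta_1,\dots,\theta_r$ be characters of $Z$ with $\theta_i^y=\theta_{iy}$ for
$y\in Y$. If each $\theta_i$ extends to $Y_i$, then $\theta_1\cdots\theta_r$
extends to $Y$.
\end{lem}

\begin{proof}
Tensor induction from $Y_i$ to $Y$ of an extension of $\theta_i$ gives a
character whose restriction to $Z$ is the product of the $\theta_j$ over the
orbit of $i$. Multiply these characters over the orbits.
\end{proof}

\begin{lem}\label{lem:graded}
Let $R=\bigoplus_{\gamma\in\Gamma}R_\gamma$ be a $\Bbbk$-algebra graded by a
finite abelian group $\Gamma$. If two algebra homomorphisms
$\alpha,\beta:R\to\Bbbk$ agree on $R_1$, then there is a homomorphism
$\nu:\Gamma\to\Bbbk^\times$ such that $\beta=\nu(\gamma)\alpha$ on $R_\gamma$ for
all $\gamma$.
\end{lem}

\begin{proof}
For $r\in R_\gamma$ we have $r^{|\Gamma|}\in R_1$, so
$\alpha(r)^{|\Gamma|}=\beta(r)^{|\Gamma|}$. Thus the linear forms $\alpha$ and
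$\beta$ have the same kernel on $R_\gamma$, and are proportional there. The
elements $\gamma$ with $\alpha(R_\gamma)\neq0$ form a subgroup, on which the
factor of proportionality is a homomorphism to $\Bbbk^\times$. It extends to
$\Gamma$ because $\Bbbk^\times$ is divisible.
\end{proof}

\subsection{Finite reductive groups and their automorphisms}\label{sec:aut}

Let $\bL$ be an $F$-stable Levi subgroup of $\bG$. We call the product $\bH$ of an
$F$-orbit of simple components of the adjoint group $\bL_\ad$ a \emph{factor} of
$\bL$. Either $H\cong\mathrm{PGL}_n(\pm q^k)$, where the minus sign denotes the
unitary group, or $\bH$ is simple of type $\mathbf B$ or $\mathbf C$.

Let $\bH$ be a factor or $\bG$ itself, and define $\Aut(H)$ as for $G$. We recall
its structure from \cite[\S1.15 and \S2.5]{GLS} and \cite[\S2.4]{CS13}. An element
of $\Aut(H)$ determines the endomorphism inducing it up to powers of $F$, so
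$\Aut(H)$ acts on the $F$-stable closed connected subgroups. Modulo
inner-diagonal automorphisms, $\Aut(H)$ is cyclic unless $H$ is of untwisted type
$\mathbf A_n$ with $n\geq2$. In that case the quotient is the direct product of
the cyclic group of field automorphisms and a group of order two. If $\bH$ has
type $\mathbf B_2$ and $p=2$, there are \emph{exceptional} automorphisms, which
interchange long and short roots. The others form a subgroup of index two.

Fix a regular embedding $\bG\leq\wt\bG$ and put $\wt\bL:=\bL\Zen(\wt\bG)$. Define
\[L^\sharp:=\{x\in X\mid x\text{ acts on $G$ as some element of $\wt L$ does}\}.\]
Then $L^\sharp$ is a normal subgroup of $X_\bL$ containing $L$ and $\Cen_X(G)$,
and $L^\sharp/\Cen_X(G)\cong\wt L/\Zen(\wt G)$ maps naturally to $L_\ad$. For an
$F$-stable Levi subgroup $\bM\leq\bL$ we have $L\cap M^\sharp=M$, and the
Lang--Steinberg theorem gives $\wt L=L\wt M$, $L^\sharp=LM^\sharp$ and
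$L=M[\bL,\bL]^F$. By the previous paragraph, $X/G^\sharp$ is abelian.

\subsection{Unipotent characters and $e$-Harish-Chandra series}

We quote four classical results. In the first three, $\bL$ is any connected
reductive group with a Frobenius endomorphism whose components have type
$\mathbf A$, $\mathbf B$ or $\mathbf C$. For a unipotent $e$-cuspidal pair
$(\bM,\mu)$ of $\bL$, the series $\cE(L,(\bM,\mu))$ is the set of constituents of
$\mathrm R_\bM^\bL(\mu)$, and $W:=L_{\bM,\mu}/M$ is the relative Weyl group.

\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} Pulling back along $[\bL,\bL]^F\to L\to L_\ad$ gives bijections
between the three sets of unipotent characters. They preserve unipotent
$e$-cuspidal pairs, their series and their relative Weyl groups
(\cite[Proposition 13.20]{DM91}, \cite[Proposition 3.1]{CE94}). All these objects
decompose along $F$-stable direct products.

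\item\label{U2} The series attached to the $L$-classes of unipotent $e$-cuspidal
pairs partition the unipotent characters of $L$, and there is a bijection
$\Irr(W)\to\cE(L,(\bM,\mu))$, $\eta\mapsto\varphi_\eta$
\cite[Theorem 3.2]{BMM93}. It satisfies
\begin{equation}\label{eq:degree}
\varphi_\eta(1)_\ell=|L:M|_\ell\,\mu(1)_\ell\,\eta(1)_\ell/|W|_\ell
\end{equation}
(\cite[Theorem 4.2 and Corollary 6.3]{Mal07}; see also \cite[\S2]{KM17}).

\item\label{U3} The group $Q:=\Zen(\bM)^F_\ell$ satisfies $\Cen^\circ_\bL(Q)=\bM$
and $\Cen_L(Q)=M$. Moreover $\bl(\mu)^L=\bl(\varphi)$ for all
$\varphi\in\cE(L,(\bM,\mu))$ \cite[Propositions 3.3(ii) and 4.2]{CE94}.

\item\label{U4} If $\bH$ is a factor, then non-exceptional automorphisms fix all
unipotent characters of $H$. An exceptional automorphism moves only the two of
degree $q(q^2+1)/2$, which it interchanges (Lusztig; see
\cite[Theorem 2.5]{Mal08} and \cite[Theorem 4.5.11]{GM20}).
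\end{enumerate}

Let $\varphi$ be a unipotent character of an $F$-stable Levi subgroup $\bL$ of
$\bG$. By \ref{U1} it comes from a unique unipotent character of $L_\ad$. Pulling
that character back to $\wt L$ and to $L^\sharp$ gives extensions $\wt\varphi$ and
$\varphi^\sharp$ of $\varphi$. The first is unipotent, and the second is trivial
on $\Cen_X(G)$ and on $\Zen(\bL)^F$.

\begin{lem}\label{lem:centraliser}
Let $(\bM,\mu)$ be a unipotent $e$-cuspidal pair of $\bG$ and
$Q:=\Zen(\bM)^F_\ell$. Then $\Cen_X(Q)$ stabilises every $e$-split Levi subgroup
$\bL$ of $\bG$ containing $\bM$.
\end{lem}

\begin{proof}
If $\ell\nmid|\Zen(G)|$, then $\bL=\Cen^\circ_\bG(\Zen^\circ(\bL)^F_\ell)$ by
\cite[Proposition 13.19]{CE04}, and $\Zen^\circ(\bL)^F_\ell\leq Q$. Otherwise
$G=\mathrm{SL}_n(\epsilon q)$ with $\ell\mid q-\epsilon$. Then $\bM$ is a maximal
torus with $|M|=(q-\epsilon)^{n-1}$, because $\mathrm{SL}_a(\epsilon q)$ has no
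$e$-cuspidal unipotent character for $a>1$. In particular $G_\bM/M$ is the whole
Weyl group. By \ref{U3}, $\Cen_X(Q)$ stabilises $\bM$ and
$[\Cen_X(Q),G_\bM]\leq\Cen_G(Q)=M$. Hence $\Cen_X(Q)$ fixes every reflection, and
so it stabilises every Levi subgroup containing $\bM$.
\end{proof}

\section{Compatible extensions of characters}\label{sec:extensions}

\subsection{Automorphisms acting as power maps}

In this subsection $\bH$ is a factor and $A:=\Aut(H)$. Since $\bH$ is adjoint, we
may regard $H$ as a normal subgroup of $A$. Let $A^\circ$ be the subgroup of
non-exceptional automorphisms.

\begin{lem}\label{lem:power}
Let $\bT$ be an $F$-stable maximal torus of $\bH$. Let $E\leq A^\circ$ be the
subgroup induced by the bijective endomorphisms that commute with $F$ and restrict
to a power map $t\mapsto t^m$ on $\bT$. Then $A^\circ=HE$ and $[E,E]\leq T$.
\end{lem}

\begin{proof}
Write $\bH=\bH_1\times F(\bH_1)\times\dots\times F^{k-1}(\bH_1)$ with $\bH_1$
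simple, and let the endomorphism $a$ induce an element of $A^\circ$. After
composing with a power of $F$, we may assume that $a$ stabilises $\bH_1$. In types
$\mathbf A$, $\mathbf B$ and $\mathbf C$, every automorphism of the root system
lies in the Weyl group up to sign. Hence there are $g_1\in\bH_1$ and $m=\pm p^j$
with $a(t)=g_1^{-1}t^mg_1$ for $t\in\bT\cap\bH_1$. As $a$ commutes with $F$, the
element $g:=g_1F(g_1)\cdots F^{k-1}(g_1)$ satisfies $a(t)=g^{-1}t^mg$ for all
$t\in\bT$. Comparing $aF$ with $Fa$ on $\bT$ gives
$F(g)g^{-1}\in\Cen_\bH(\bT)=\bT$. By the Lang--Steinberg theorem,
$F(g)g^{-1}=F(s)^{-1}s$ for some $s\in\bT$. Then $h:=sg$ lies in $H$ and
$ha(t)h^{-1}=t^m$. Thus $A^\circ=HE$.

If $b$ and $b'$ are endomorphisms as in the definition of $E$, then $bb'$ and
$b'b$ agree on $\bT$. By the uniqueness part of the isogeny theorem
\cite[\S1.3]{GM20}, they differ by conjugation with some $t\in\bT$. Both commute
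with $F$ and $\Zen(\bH)=1$, so $t\in T$.
\end{proof}

\begin{prop}\label{prop:factor}
Let $(\bM,\mu)$ be a unipotent $e$-cuspidal pair of $\bH$ with relative Weyl
group $W$.
\begin{enumerate}
\item Every unipotent character of $H$ extends to its stabiliser in $A$.
\item Every irreducible character of $W$ extends to its stabiliser in
$A_{\bM,\mu}/M$.
\item There is an $A_{\bM,\mu}$-equivariant bijection
$\Irr(W)\to\cE(H,(\bM,\mu))$ satisfying \eqref{eq:degree}.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is clear when $A/H$ is cyclic. Otherwise $H$ is a projective general
linear group, and we use the argument of Lusztig and Malle. Let $H^+$ be the
subgroup of index two in $A$ generated by $H$ and the field automorphisms. Let
$\pi$ be the permutation character of $A$ on the $F$-stable Borel subgroups. Every
unipotent character $\varphi$ occurs in $\pi|_H$. Field automorphisms fix each
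Bruhat cell, so $\pi|_{H^+}$ and $\pi|_H$ have the same norm. Hence the distinct
irreducible constituents of $\pi|_{H^+}$ restrict to distinct irreducible
characters of $H$. The unique one that extends $\varphi$ is $A_\varphi$-invariant,
and it extends to $A_\varphi$ because $A_\varphi/H^+$ is cyclic.

Next apply Lemma~\ref{lem:power} with $\bT\leq\bM$. An element $b\in E$ sends each
root to a multiple of itself. So it stabilises $\bM$ and each simple component of
$\bM$, and it is not exceptional on any of them. By \ref{U1} and \ref{U4}, it
fixes $\mu$. Being a power map on $\Zen^\circ(\bM)$, it commutes there with the
action of $H_\bM$. Since $\Cen_\bH(\Zen^\circ(\bM))=\bM$, it centralises $W$.
Therefore
\[A^\circ_{\bM,\mu}/M=W\cdot(EM/M),\qquad\text{with $EM/M$ central.}\]
It follows that every irreducible character of $W$ extends to this group. Also,
by \ref{U4}, $A^\circ_{\bM,\mu}$ acts trivially on both sides of the bijection in
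\ref{U2}. This proves (ii) and (iii) unless $A_{\bM,\mu}$ contains an exceptional
automorphism $a$.

In that case $H\cong\mathrm{Sp}_4(q)$ and $A/H$ is cyclic, which gives (ii). For
(iii) we may assume that $\bM\neq\bH$. Then $\bM$ is a maximal torus,
$e\in\{1,2,4\}$ and $W$ is a $2$-group, so every bijection satisfies
\eqref{eq:degree}. As $A_{\bM,\mu}$ acts on both sides through a group of order
two, it suffices to see that $a$ moves equally many points on each. If $e\leq2$,
the series contains the two characters of degree $q(q^2+1)/2$. The group $W$ is
dihedral of order $8$ and $a$ interchanges its two classes of reflections, so $a$
moves two points on each side. If $e=4$, those two characters are $e$-cuspidal
and lie outside the series. Here $a$ centralises $W$, because $W$ acts faithfully
on the cyclic group $M$. So $a$ moves no point on either side.
\end{proof}

\subsection{Equivariance and extendibility for Levi subgroups}

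\begin{prop}\label{prop:levi}
Let $\bK$ be an $F$-stable Levi subgroup of $\bG$.
\begin{enumerate}
\item If $\varphi$ is a unipotent character of $K$, then $\varphi^\sharp$ extends
to $X_{\bK,\varphi}$.
\item Let $(\bM,\mu)$ be a unipotent $e$-cuspidal pair of $\bK$ with relative Weyl
group $W$, and put $S:=X_{\bK,\bM,\mu}$. There is an $S$-equivariant bijection
$\Irr(W)\to\cE(K,(\bM,\mu))$ satisfying \eqref{eq:degree}. Every $\eta\in\Irr(W)$,
viewed as a character of $K_{\bM,\mu}M^\sharp/M^\sharp\cong W$, extends to
$S_\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\bK_\ad=\bH_1\times\dots\times\bH_r$ as the product of its factors. The
group $X_\bK$ permutes them. The stabiliser of $\bH_i$ has a homomorphism to
$\Aut(H_i)$ which extends the natural map $K^\sharp\to H_i$.

By \ref{U1}, $\varphi^\sharp$ is the product of the pullbacks of unipotent
characters $\varphi_i$ of the $H_i$, and $X_{\bK,\varphi}$ permutes the pairs
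$(\bH_i,\varphi_i)$. Pull back the extensions given by
Proposition~\ref{prop:factor}(i), and apply Lemma~\ref{lem:tensor} to
$K^\sharp\unlhd X_{\bK,\varphi}$. This proves (i).

Likewise $(\bM,\mu)$ corresponds to pairs $(\bM_i,\mu_i)$ of the $\bH_i$, which
are permuted by $S$. The series, the group $W$ and both sides of
\eqref{eq:degree} decompose as products accordingly. Choose a bijection as in
Proposition~\ref{prop:factor}(iii) for one index in each $S$-orbit, transport it
to the other indices by $S$, and take the product. This is the required
bijection. The last assertion follows from Proposition~\ref{prop:factor}(ii) and
Lemma~\ref{lem:tensor}, applied to $K_{\bM,\mu}M^\sharp\unlhd S_\eta$.
\end{proof}

\subsection{Matching the central characters}

The congruence in the next proposition contains all the information about blocks
that we need.

\begin{prop}\label{prop:key}
Let $\bK$ be an $e$-split Levi subgroup of $\bG$ and $(\bM,\mu)$ a unipotent
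$e$-cuspidal pair of $\bK$. Put $N:=K_\bM$ and $S:=X_{\bK,\bM,\mu}$. There is a
defect preserving $S$-equivariant bijection
\[\cE(K,(\bM,\mu))\to\Irr(N\mid\mu),\qquad\varphi\mapsto\psi,\]
with the following property. The characters $\varphi$ and $\psi$ have extensions
$\wh\varphi$ to $KS_\varphi$ and $\wh\psi$ to $NS_\varphi$, both trivial on
$\Cen_X(G)$, such that
\begin{equation}\label{eq:key}
\omega_{\wh\varphi}(c)\equiv\omega_{\wh\psi}(c\cap X_\bM)
\end{equation}
for every orbit $c$ of $K$ acting on $KS_\varphi$ by conjugation.
\end{prop}

\begin{proof}
\emph{Step 1: the bijection and the extensions.} By
Proposition~\ref{prop:levi}(i), $\mu^\sharp$ has an extension $\wh\mu$ to $S$.
Let $\varphi$ correspond to $\eta\in\Irr(N_\mu/M)$ under
Proposition~\ref{prop:levi}(ii), and put $\psi:=\Ind_{N_\mu}^N(\wh\mu\eta)$. By
Gallagher's theorem and the Clifford correspondence, $\varphi\mapsto\psi$ is a
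bijection. It is $S$-equivariant, and it preserves defects by \eqref{eq:degree}.

Put $Y:=KS_\varphi$, so that $Y_\bM=NS_\varphi$ and $K^\sharp=KM^\sharp\leq Y$.
Proposition~\ref{prop:levi} provides an extension $\wh\varphi$ of $\varphi^\sharp$
to $Y$, and an extension $\wh\eta$ of $\eta$ to $S_\eta=S_\varphi$ that is trivial
on $M^\sharp$. Since $N\cap S_\varphi=N_\mu$, the character
\[\wh\psi:=\Ind_{S_\varphi}^{NS_\varphi}(\wh\mu\wh\eta)\]
extends $\psi$. Its restriction to $M^\sharp$ is a sum of $N$-conjugates of
$\mu^\sharp$. In particular its kernel contains $\Cen_X(G)$ and
$Q:=\Zen(\bM)^F_\ell$.

\emph{Step 2: two algebra homomorphisms.} By \ref{U3} we have
$C:=\Cen_Y(Q)\leq Y_\bM$. On the algebra $R:=(\Bbbk Y)^K$, which has the orbits
$c$ as a basis, define
\[\alpha(z):=\lambda_{\wh\varphi}(z),\qquad\beta(z):=\lambda_{\wh\psi}(z|_C).\]
Both are algebra homomorphisms, since $z\mapsto z|_C$ is the Brauer homomorphism
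of $Q$ and maps $R$ into $(\Bbbk Y_\bM)^N$. The $Q$-orbits on
$(c\cap X_\bM)\setminus C$ have length divisible by $\ell$, and
$Q\leq\ker\wh\psi$. Hence $\beta(c)=\lambda_{\wh\psi}(c\cap X_\bM)$, and
\eqref{eq:key} says that $\alpha=\beta$.

\emph{Step 3: $\alpha(c)=\beta(c)$ for $c\subseteq K^\sharp$.} Being trivial on
$\Cen_X(G)$, the characters $\wh\varphi$ and $\wh\psi$ define characters of
$\wt K$ and $N\wt M$. The first is $\wt\varphi$. The second, say $\wt\psi$, lies
above $\wt\mu$. As $\Cen_{\wt K}(Q)=\Cen_K(Q)\wt M=\wt M$, we obtain in the same
way algebra homomorphisms
\[\wt\alpha(z):=\lambda_{\wt\varphi}(z),\qquad
\wt\beta(z):=\lambda_{\wt\psi}(z|_{\wt M})\]
on $(\Bbbk\wt K)^K$. Let $x\in c$ act on $G$ as $t\in\wt K$ does. Then
$x^k\mapsto t^k$ is a bijection from $c$ to the $K$-orbit $\wt c$ of $t$, and it
preserves the induced automorphisms. So $\alpha(c)=\wt\alpha(\wt c)$ and
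$\beta(c)=\wt\beta(\wt c)$.

For $z\in\Zen(\Bbbk\wt K)$ we have
$\wt\beta(z)=\lambda_{\wt\mu}(z|_{\wt M})=\wt\alpha(z)$, by \ref{U1} and \ref{U3}
applied to $\wt\bK$. Now $\wt c$ is a conjugacy class of $J:=K\langle t\rangle$,
which is normal in $\wt K$. The character $\wt\varphi|_J$ is irreducible and
$\wt K$-invariant, so its block idempotent $b\in\Bbbk J$ lies in
$\Zen(\Bbbk\wt K)$. Thus $\wt\beta(b)=\wt\alpha(b)=1$. Only one algebra
homomorphism $\Zen(\Bbbk J)\to\Bbbk$ takes the value $1$ at $b$, and therefore
$\wt\alpha(\wt c)=\wt\beta(\wt c)$.

\emph{Step 4: correction by a linear character.} Let
$c\subseteq G^\sharp\setminus K^\sharp$. Then $\beta(c)=0$, because
$\Cen_{G^\sharp}(Q)=\Cen_G(Q)M^\sharp=M^\sharp$. For $n:=|Y:K|$ the power
$c^n\in R$ is supported on $K$, so Step 3 gives $\alpha(c)^n=\beta(c)^n=0$. Hence
$\alpha$ and $\beta$ agree on all orbits contained in $G^\sharp$. These span the
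identity component of $R$ for its grading by the abelian group $X/G^\sharp$. Take
$\nu$ as in Lemma~\ref{lem:graded} and lift it to a complex linear character of
$X/G^\sharp$. Replacing $\wh\varphi$ by $\wh\varphi\nu$ does not change its values
on $K\Cen_X(G)$, and it makes $\alpha$ equal to $\beta$.
\end{proof}

We choose $\wh\varphi$ and $\wh\psi$ for one $\varphi$ in each $S$-orbit, and
define the others by conjugation. This is unambiguous because both are class
functions on groups containing $S_\varphi$. Thus $\wh\varphi$ and $\wh\psi$ depend
$S$-equivariantly on $\varphi$.

\section{Characters of chain stabilisers}\label{sec:chains}

\subsection{The local character sets}

For an $F$-stable Levi subgroup $\bK$, put $\Lin(\bK):=\Irr(K/[\bK,\bK]^F)$. As
$[\bK,\bK]$ is simply connected, these are the linear characters attached to the
$F$-fixed central elements of the dual group \cite[(8.19)]{CE04}. Multiplication
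by them commutes with Lusztig induction \cite[(8.20)]{CE04}. So the following is a
restatement of the definitions in \cite[\S5.1]{Ros24}.

\begin{defin}\label{def:sets}
Let $\sigma$ be an $e$-chain with last term $\bK$, and let $(\bM,\mu)$ be a
unipotent $e$-cuspidal pair of $\bK$ with $\bM<\bK$. Let $\rho:=\sigma+\bM$ be the
chain obtained by appending $\bM$. Define
\begin{align*}
\Uch(G_\sigma,(\bM,\mu))&:=\Irr\bigl(G_\sigma\mid
\{\varphi\zeta:\varphi\in\cE(K,(\bM,\mu)),\ \zeta\in\Lin(\bK)\}\bigr),\\
\Uch(G_\rho,(\bM,\mu))&:=\Irr\bigl(G_\rho\mid
\{\mu\,\zeta|_M:\zeta\in\Lin(\bK)\}\bigr).
\end{align*}
The subset $\Uch^d(B_\sigma,(\bM,\mu))$ of the first set consists of the
characters $\vartheta$ with $d(\vartheta)=d$ and $\bl(\vartheta)^G=B$, and
similarly for $\rho$.
\end{defin}

Every triple consisting of an $e$-chain and a unipotent $e$-cuspidal pair
$(\bM,\mu)$ of its last term, with $\bM\neq\bG$, has exactly one of the two forms
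$(\sigma,\bM,\mu)$ and $(\rho,\bM,\mu)$. The induced blocks are defined, as the
next proof shows.

\subsection{Construction of the isomorphisms}

\begin{theo}\label{thm:chain}
In the situation of Definition~\ref{def:sets}, there is a defect preserving
$X_{\rho,\mu}$-equivariant bijection
$\Uch(G_\sigma,(\bM,\mu))\to\Uch(G_\rho,(\bM,\mu))$, $\vartheta\mapsto\chi$, such
that
\[(X_{\sigma,\vartheta},G_\sigma,\vartheta)\sim_G(X_{\rho,\chi},G_\rho,\chi).\]
In particular $\bl(\vartheta)^G=\bl(\chi)^G$.
\end{theo}

\begin{proof}
We keep the notation of Proposition~\ref{prop:key} and put
$U:=X_{\rho,\mu}\leq S$. Restrictions are left implicit in products of
characters. Note that $K\unlhd X_\sigma$ and $N=K\cap X_\rho\unlhd X_\rho$. The
two sets consist of the characters above the $\varphi\zeta\in\Irr(K)$ and above
the $\psi\zeta\in\Irr(N)$ respectively.

\emph{Step 1: the bijection.} Suppose that $(\varphi\zeta)^x=\varphi_1\zeta_1$
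with $x\in X_\sigma$. Restriction to $[\bK,\bK]^F$, together with \ref{U1} and
Gallagher's theorem, shows that $\varphi^x=\varphi_1$ and $\zeta^x=\zeta_1$. Then
$x\in KU$ by \ref{U2}. Suppose instead that $(\psi\zeta)^x=\psi_1\zeta_1$ with
$x\in X_\rho$. Then $\mu^x\zeta^x=\mu^n\zeta_1$ on $M$ for some $n\in N$. The same
argument gives $\mu^x=\mu^n$, so that $x\in NU$, and it gives $\zeta^x=\zeta_1$ on
$M$. As $K=M[\bK,\bK]^F$, we get $\zeta^x=\zeta_1$ and $\psi^x=\psi_1$. In either
case, therefore,
\begin{equation}\label{eq:fusion}
x\in Ku\ \text{ (respectively $x\in Nu$) for some $u\in U$ with }
(\varphi,\zeta)^u=(\varphi_1,\zeta_1).
\end{equation}

In particular, the stabilisers of $\varphi\zeta$ in $G_\sigma$ and of $\psi\zeta$
in $G_\rho$ are
\[I:=K(U_{\varphi,\zeta}\cap G)\qquad\text{and}\qquad
I':=N(U_{\varphi,\zeta}\cap G).\]
We have $I=[\bK,\bK]^FI'$ and $K\cap I'=N$, so restriction is a bijection
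$\Irr(I\mid\zeta)\to\Irr(I'\mid\zeta|_N)$. To a triple $(\varphi,\zeta,\tau)$ with
$\tau\in\Irr(I\mid\zeta)$ we attach
\[\vartheta:=\Ind_I^{G_\sigma}(\wh\varphi\tau),\qquad
\chi:=\Ind_{I'}^{G_\rho}(\wh\psi\tau).\]
For fixed $(\varphi,\zeta)$, these formulas are bijections from
$\Irr(I\mid\zeta)$ onto $\Irr(G_\sigma\mid\varphi\zeta)$ and
$\Irr(G_\rho\mid\psi\zeta)$, by \cite[Theorems 6.11 and 6.16]{Isa76}. Both maps on
triples are $U$-equivariant. By Clifford's theorem and \eqref{eq:fusion}, the
fibres of each are the $(U\cap G)$-orbits. Hence $\vartheta\mapsto\chi$ is a
well-defined $U$-equivariant bijection. Since $|I:I'|=|K:N|$, we have
$d(\vartheta)-d(\chi)=d(\varphi)-d(\psi)=0$.

Let $V$ be the stabiliser of $(\varphi,\zeta,\tau)$ in $U$. By Clifford's theorem
and \eqref{eq:fusion} again,
\[X_{\sigma,\vartheta}=G_\sigma V,\qquad X_{\rho,\chi}=G_\rho V.\]
This gives condition (i) of Definition~\ref{def:iso} with $A=GV$. Note also that
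$KV\cap G=I$, that $NV\cap G=I'$ and that $\Cen_X(G)\leq V$.

\emph{Step 2: the projective representations.} Let $\cT$ be a projective
representation of $KV$ associated with $\tau$. Its factor set $\kappa$ comes from
$KV/I\cong A/G$, so we may regard it as a factor set of $A$. We use $\wh\varphi$
and $\wh\psi$ also for representations affording these characters. Inducing
modules over the $\kappa$-twisted group algebras, we define
\[\cP:=\Ind_{KV}^{G_\sigma V}(\wh\varphi\otimes\cT),\qquad
\cP':=\Ind_{NV}^{G_\rho V}(\wh\psi\otimes\cT).\]
Both have factor set $\kappa$, and by Mackey's formula they are associated with
$\vartheta$ and $\chi$. Let $x\in\Cen_X(G)$. Then $\cT(x)$ is a scalar by Schur's
lemma, and $x$ lies in the kernels of $\wh\varphi$ and $\wh\psi$. The coset
representatives for both inductions can be taken in $G$, where they commute with
$x$. So $\cP(x)$ and $\cP'(x)$ are given by the same scalar as $\cT(x)$. This is
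condition (iii).

\emph{Step 3: the blocks.} Take $J$ and $\cQ$ as in condition (iv). Then
$J\cap G_\sigma V=J_\sigma$ and $J\cap G_\rho V=J_\rho$. Let
$\xi\in\Irr(J_\sigma)$ and $\xi'\in\Irr(J_\rho)$ be afforded by $\cQ\otimes\cP$
and $\cQ\otimes\cP'$. Now $\cR:=\cQ\otimes\cT$ is an ordinary representation of
$J\cap KV$, which we realise over $\cO$. By Mackey's formula, $\xi$ is induced
from the representation $\wh\varphi\otimes\cR$ of $J\cap KV$, and $\xi'$ is
induced from the representation $\wh\psi\otimes\cR$ of
$J\cap NV=(J\cap KV)\cap X_\bM$.

The group $K$ acts in $\cR$ by the scalars $\zeta$, so $\cR$ takes a constant
value $\cR_c$ on each $K$-orbit $c$. Let $z$ be a class sum of $J_\sigma$, and
write $z|_{J\cap KV}=\sum_c c$ as a sum of $K$-orbits. By the formula for the
central character of an induced character and by \eqref{eq:key},
\[\omega_\xi(z)\cdot 1=\sum_c\omega_{\wh\varphi}(c)\,\cR_c
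\equiv\sum_c\omega_{\wh\psi}(c\cap X_\bM)\,\cR_c
=\omega_{\xi'}(z|_{J_\rho})\cdot1.\]
Thus $\bl(\xi')^{J_\sigma}=\bl(\xi)$. By Lemma~\ref{lem:centraliser}, the group
$Q=\Zen(\bM)^F_\ell$ satisfies $Q\Cen_J(Q)\leq J_\rho\leq\Nor_J(Q)$. Hence
$\bl(\xi')^J$ is defined \cite[Theorem 4.14]{Nav98}. By transitivity,
$\bl(\xi)^J$ is defined and equal to it. This is condition (iv).

Finally, the case $J=G$ gives $\bl(\chi)^{G_\sigma}=\bl(\vartheta)$. The normal
$\ell$-subgroup $Q$ of $G_\rho$ lies in a defect group of $\bl(\chi)$, and
therefore in one of $\bl(\vartheta)$ \cite[Theorem 4.8 and Lemma 4.13]{Nav98}. By
Lemma~\ref{lem:centraliser}, $\Cen_A(Q)\leq A_\rho=G_\rho V\leq G_\sigma V$. This
gives condition (ii).
\end{proof}

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Consider the triples $(\sigma,\bM,\mu)$ of Definition~\ref{def:sets}, that is,
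those with $\bM<\bL(\sigma)$. The stabiliser in $X$ of such a triple is
$X_{\sigma+\bM,\mu}$. We may therefore choose the bijection of
Theorem~\ref{thm:chain} for one triple in each $X$-orbit and transport it to the
others. The rule
\[(\sigma,\bM,\mu,\vartheta)\longleftrightarrow(\sigma+\bM,\bM,\mu,\chi)\]
is then an $X$-equivariant involution on the set of all quadruples. It changes the
length of the chain by one, and it preserves the defect and the induced block of
$G$. So it restricts to an $X_B$-equivariant bijection
$\cL^d_{\rm u}(B)_+\to\cL^d_{\rm u}(B)_-$. Let $\Lambda$ be the map induced on
$G$-orbits. Matched quadruples give $G$-block isomorphic character triples by
Theorem~\ref{thm:chain}. By the remarks after Definition~\ref{def:iso}, so do
arbitrary representatives of their $G$-orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $G_\sigma$ fixes its own characters, $\ku^d(B_\sigma)$ is the number of
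$G$-orbits in $\cL^d_{\rm u}(B)_\pm$ whose chain is conjugate to $\sigma$. By
Theorem~\ref{thm:A}, the sum of $(-1)^{|\sigma|}\ku^d(B_\sigma)$ over all
$G$-classes of $e$-chains is zero. As $\Lin(\bG)$ is trivial, \ref{U2} shows that
the chain $\{\bG\}$ contributes $\ku^d(B)-\kcu^d(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\bM=\bG$, take the identity map. Otherwise apply Theorem~\ref{thm:chain} to
$\sigma=\{\bG\}$. Since $\Lin(\bG)$ is trivial, the two sets there are
$\cE(G,(\bM,\mu))$ and $\Irr(\Nor_G(\bM)\mid\mu)$. In the notation of that proof,
the stabiliser of the local character is $G_\rho V=\Nor_{GV}(\bM)$, and $GV$ is
the stabiliser of the global one.
\end{proof}

\begin{thebibliography}{Ros22b}\small

\bibitem[BMM93]{BMM93} M. Brou\'e, G. Malle and J. Michel, Generic blocks of
finite reductive groups, \emph{Ast\'erisque} 212 (1993), 7--92.

\bibitem[Bro22]{Bro22} J. Brough, Characters of normalisers of $d$-split Levi
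subgroups in $\mathrm{Sp}_{2n}(q)$, arXiv:2203.06072.

\bibitem[BS20]{BS20} J. Brough and B. Sp\"ath, On the Alperin--McKay conjecture
for simple groups of type A, \emph{J. Algebra} 558 (2020), 221--259.

\bibitem[CE94]{CE94} M. Cabanes and M. Enguehard, On unipotent blocks and their
ordinary characters, \emph{Invent. Math.} 117 (1994), 149--164.

\bibitem[CE04]{CE04} M. Cabanes and M. Enguehard, \emph{Representation Theory of
Finite Reductive Groups}, Cambridge University Press, 2004.

\bibitem[CS13]{CS13} M. Cabanes and B. Sp\"ath, Equivariance and extendibility in
finite reductive groups with connected center, \emph{Math. Z.} 275 (2013),
689--713.

\bibitem[Dad73]{Dad73} E. C. Dade, Block extensions, \emph{Illinois J. Math.} 17
(1973), 198--272.

\bibitem[Dad92]{Dad92} E. C. Dade, Counting characters in blocks, I,
\emph{Invent. Math.} 109 (1992), 187--210.

\bibitem[DM91]{DM91} F. Digne and J. Michel, \emph{Representations of Finite
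Groups of Lie Type}, Cambridge University Press, 1991.

\bibitem[GM20]{GM20} M. Geck and G. Malle, \emph{The Character Theory of Finite
Groups of Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem[GLS98]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The
Classification of the Finite Simple Groups, Number 3}, American Mathematical
Society, 1998.

\bibitem[Isa76]{Isa76} I. M. Isaacs, \emph{Character Theory of Finite Groups},
Academic Press, 1976.

\bibitem[KM17]{KM17} R. Kessar and G. Malle, Brauer's height zero conjecture for
quasi-simple groups, \emph{J. Algebra} 475 (2017), 43--60.

\bibitem[Klu20]{Klu20} M. Klupsch, On extending unipotent representations to their
stabilizers, arXiv:2012.02580.

\bibitem[KR89]{KR89} R. Kn\"orr and G. R. Robinson, Some remarks on a conjecture
of Alperin, \emph{J. London Math. Soc.} (2) 39 (1989), 48--60.

\bibitem[KS15]{KS15} S. Koshitani and B. Sp\"ath, Clifford theory of characters in
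induced blocks, \emph{Proc. Amer. Math. Soc.} 143 (2015), 3687--3702.

\bibitem[Mal07]{Mal07} G. Malle, Height 0 characters of finite groups of Lie type,
\emph{Represent. Theory} 11 (2007), 192--220.

\bibitem[Mal08]{Mal08} G. Malle, Extensions of unipotent characters and the
inductive McKay condition, \emph{J. Algebra} 320 (2008), 2963--2980.

\bibitem[Nav98]{Nav98} G. Navarro, \emph{Characters and Blocks of Finite Groups},
Cambridge University Press, 1998.

\bibitem[NS14]{NS14} G. Navarro and B. Sp\"ath, On Brauer's height zero
conjecture, \emph{J. Eur. Math. Soc.} 16 (2014), 695--747.

\bibitem[Ros22a]{Ros22a} D. Rossi, Counting conjectures and $e$-local structures
in finite reductive groups, arXiv:2204.00428.

\bibitem[Ros22b]{Ros22b} D. Rossi, Inductive local-global conditions and
generalized Harish-Chandra theory, arXiv:2204.10301.

\bibitem[Ros24]{Ros24} D. Rossi, A local-global principle for unipotent
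characters, \emph{Forum Math. Sigma} 12 (2024). We refer to the version
arXiv:2301.05151.

\bibitem[RS26]{RS26} L. Ruhstorfer and A. A. Schaeffer Fry, Galois automorphisms
and blocks covering unipotent blocks, arXiv:2602.14902.

\bibitem[Sp\"a17]{Spa17} B. Sp\"ath, A reduction theorem for Dade's projective
conjecture, \emph{J. Eur. Math. Soc.} 19 (2017), 1071--1126.

\bibitem[Sp\"a23]{Spa23} B. Sp\"ath, Extensions of characters in type D and the
inductive McKay condition, II, arXiv:2304.07373.

\end{thebibliography}

\end{document}
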